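\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\scalar}[1]{\langle #1\rangle}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\cx}{\preceq}
\numberwithin{equation}{section}

\begin{document}

\title{Inner Regularization of Log-Concave Measures\\ in the Convex Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klartag and Milman showed that convolving an isotropic log-concave measure on $\R^n$ with a random orthogonal image of itself makes its marginals super-Gaussian, in general up to moments of order $\sqrt n$. We prove that the convolution dominates, in the convex order, the uniform measure on the sphere of radius $\eps\sqrt n$, outside a set of rotations of measure $(C\eps)^n$. This probability is optimal, and a single rotation then serves all norms and all moments up to order $n$. We also find the sharp constant: on all marginals of dimension $o(n)$ and for all moments of order $o(n)$, the rotated copy asymptotically gives the same lower bound as an independent standard Gaussian. This fails for moments of order proportional to $n$.
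\end{abstract}

\section{Introduction}

Equip $\R^n$ with a Euclidean norm $|\cdot|$, with unit ball $B_2^n$ and unit sphere $S^{n-1}$. Let $X$ be a random vector with a log-concave density which is isotropic, that is, $\E X=0$ and $\E X\otimes X=\Id$. We write $G$ for a standard Gaussian vector in $\R^n$, $G_1$ for its first coordinate, and $\Theta$ for a uniform point of $S^{n-1}$. For a subspace $E$, the orthogonal projection onto $E$ is $P_E$, and $G_E:=P_EG$. The Haar probability measure on $O(n)$ is $\mu_{O(n)}$. The letters $C,c,C_1,\ldots$ stand for positive universal constants, not necessarily the same at each appearance.

Lower bounds on the marginals of a random vector $Y$ are conveniently expressed through its one-sided $L_p$-centroid bodies \cite{GM}, whose support functions are
\[
h_{Z_p^+(Y)}(\theta)=\big(2\,\E\scalar{Y,\theta}_+^p\big)^{1/p},\qquad p\ge1 .
\]
Thus $Z_p^+(G)=\gamma_pB_2^n$, where $\gamma_p:=(\E|G_1|^p)^{1/p}$ is of order $\sqrt p$. A much stronger comparison is the \emph{convex order}: for integrable random vectors we write $V\cx Y$ if $\E F(V)\le\E F(Y)$ for every real-valued convex function $F$. Note that $sV\cx V$ whenever $V$ is centered and $0\le s\le1$.

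As the cube shows, the marginals of $X$ need not be super-Gaussian. Adding an independent Gaussian repairs this, since by Jensen's inequality
\begin{equation}\label{eq:gauss}
\frac{G}{\sqrt2}\cx\frac{X+G}{\sqrt2},
\end{equation}
but it erases the small-ball behavior of $X$. Klartag and Milman \cite{KM} proposed to use instead an independent copy $X'$ of $X$, and to set
\begin{equation}\label{eq:Y}
Y^U_\pm:=\frac{X\pm UX'}{\sqrt2},\qquad U\in O(n).
\end{equation}
They observed that for every $U$, deviation and small-ball estimates pass from $|Y^U_\pm|$ to $|X|$, and moment upper bounds pass from $X$ to $Y^U_\pm$. The main assertion of their theorem is that if $X$ is $\psi_\alpha$ for some $\alpha\in[1,2]$, meaning that $Z_p^+(X)\subset Cp^{1/\alpha}B_2^n$ for all $p\geq 2$, then for $U$ outside a set of measure $e^{-cn}$,
\begin{equation}\label{eq:KM}
Z_p^+(Y^U_\pm)\supset c\sqrt p\,B_2^n\qquad\forall p\in[2,cn^{\alpha/2}].
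\end{equation}
A general $X$ is only $\psi_1$, and the range is then $p\le c\sqrt n$.

The purpose of this note is to show that a random rotation reproduces (\ref{eq:gauss}) itself, and not only its consequence (\ref{eq:KM}). Since $Y^U_\pm$ may be bounded, the Gaussian on the left has to be replaced by a bounded counterpart.

\begin{thm}\label{thm:main}
Let $X,X'$ be independent isotropic random vectors in $\R^n$ with log-concave densities, not necessarily the same, and define $Y^U_\pm$ by (\ref{eq:Y}). Then:
\begin{enumerate}
\item For every $\eps>0$ there is a set $\mathcal A\subset O(n)$ with $\mu_{O(n)}(\mathcal A)\ge1-(C\eps)^n$, such that for all $U\in\mathcal A$,
\begin{equation}\label{eq:main1}
\eps\sqrt n\,\Theta\cx Y^U_\pm .
\end{equation}
\item For every integer $1\le k\le n$ there is a set $\mathcal A_k\subset O(n)$ with $\mu_{O(n)}(\mathcal A_k)\ge1-e^{-\sqrt{kn}}$, such that for all $U\in\mathcal A_k$ and \emph{all} subspaces $E$ with $\dim E\le k$,
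\begin{equation}\label{eq:main2}
\Big(1-C(k/n)^{1/100}\Big)_+\,\frac{G_E}{\sqrt2}\,1_{\{|G_E|^2\le2k\}}\cx P_EY^U_\pm .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The same $U$ works for all convex functions, including those chosen after $U$ is known. For uniform measures on cubes, (\ref{eq:main1}) contains Kashin's theorem \cite{Kashin} that $[-1,1]^n+U[-1,1]^n\supset c\sqrt n\,B_2^n$.
\end{rem}

Specializing the convex function, we obtain:

\begin{cor}\label{cor:main}
With $X,X'$ as in Theorem \ref{thm:main}:
\begin{enumerate}
\item For $U$ outside a set of measure $(C\eps)^n$, every $p\ge1$ and every sublinear $\phi:\R^n\to[0,\infty)$ satisfy
\[
\big(\E\phi(Y^U_\pm)^p\big)^{1/p}\ge\eps\sqrt{\frac n{n+p}}\,\big(\E\phi(G)^p\big)^{1/p}.
\]
In particular, $Z_p^+(Y^U_\pm)\supset c\,\eps\sqrt{\min(p,n)}\,B_2^n$ for all $p\ge1$.
\item For $U$ outside a set of measure $C\exp(-cn^{3/4})$,
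\[
Z_p^+(Y^U_\pm)\supset\Big(1-C(p/n)^{1/200}\Big)_+\frac{\gamma_p}{\sqrt2}\,B_2^n\qquad\forall p\in[1,n].
\]
\end{enumerate}
\end{cor}

The probability $(C\eps)^n$, the constant $1/\sqrt2$, and the range $p=o(n)$ in which this constant is attained are all optimal. Moreover, one cannot take $\eps=1/\sqrt2-o(1)$ in (\ref{eq:main1}), although (\ref{eq:gauss}) and (\ref{eq:main2}) might suggest so.

\begin{prop}\label{prop:sharp}
Let $Q=[-\sqrt3,\sqrt3]^n$, and let $X'$ be an independent copy of $X$.
\begin{enumerate}
\item If $X$ is uniform on $Q$ and $8/\sqrt n\le\eps\le1$, then (\ref{eq:main1}) fails on a set of measure at least $(c\eps)^n$.
\item If $X$ is uniform on $Q$, then for every $U\in O(n)$ and $p\in[1,n]$,
\[
h_{Z_p^+(Y^U_\pm)}(e_1)\le\exp\Big(\frac C{\sqrt p}-\frac{cp}n\Big)\frac{\gamma_p}{\sqrt2}.
\]
\item If $X$ is uniform on the isotropic dilate of $Q\cap\sqrt nB_2^n$, then (\ref{eq:main1}) with $\eps=(1-c)/\sqrt2$ fails on a set whose measure tends to $1$ as $n\to\infty$.
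\end{enumerate}
\end{prop}

We do not determine the best error term in (\ref{eq:main2}) or the best $\eps$ in (\ref{eq:main1}), and the exponent $1/100$ has not been optimized.

\medskip
Let us compare with what has been proved since \cite{KM}. The slicing problem was solved by Klartag and Lehec \cite{KL} using a bound of Guan \cite{Guan}. The small-ball application of \cite{KM} has been superseded (see Brazitikos and Milman \cite{BM}), and we do not revisit it. One can extend (\ref{eq:KM}) to $p\le cn$ by inserting the slicing theorem and covering estimates such as \cite[Theorem 7.1]{Br} into the original proof, so we do not claim this range by itself as new. That argument treats linear functionals only, and loses a constant factor.

For general norms, Bizeul and Klartag \cite{BK} obtained the lower counterpart of an inequality of Eldan and Lehec \cite{EL}. Together with the bound of Letwin stated below, it reads $\E\|X\|\ge c\,\E\|G\|/\sqrt{\log n}$, which is optimal (see \cite{Biz}). The closest result we know is due to Brazitikos \cite[Corollary 1.3]{Br}: the normalized sum $\Sigma_m$ of $m$ independent isotropic log-concave vectors satisfies
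\[
\E F(cG)\le\E F(\Sigma_m)+C\,\mathrm{Lip}(F)\sqrt{n/m}\,e^{-cm},\qquad
\E\|\Sigma_m\|\ge\frac{c\,\E\|G\|}{\sqrt{1+\log(en)/m}},
\]
for Lipschitz convex $F$ and for all norms. The cube and the $\ell_\infty$ norm show that $m\ge c\log n$ summands are needed for a dimension-free comparison. By Theorem \ref{thm:main}, two summands suffice once one of them is rotated, and the comparison with the sphere has no additive error.

Our proof uses Eldan's stochastic localization \cite{Eldan}, and compares the resulting martingale with a Brownian motion as in \cite{EL,BK}. The covariance processes of $X$ and $X'$ may each degenerate in some directions, but they are independent of $U$, so we may fix them first and rotate afterwards. For the first assertion we then apply Szarek's volumetric argument \cite{Szarek} to the two covariance ellipsoids. For the second we average independent copies of the covariance processes, in the spirit of Maurey's empirical method, to handle all directions at once.

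\section{Key Proposition}

In this section $X$ and $X'$ are as in Theorem \ref{thm:main} and, in addition, compactly supported. Inequalities between symmetric matrices are in the positive semi-definite sense, and $\scalar{A,B}:=\tr(AB)$ for such matrices.

We recall Eldan's process in its original normalization \cite[Section 2]{Eldan}. Let $W$ be a standard Brownian motion in $\R^n$. There is an adapted process $(f_t)_{t\ge0}$ of log-concave probability densities on the support of $X$, starting at the density $f_0$ of $X$, with $\E f_t=f_0$ and
\[
df_t(x)=f_t(x)\scalar{x-a_t,A_t^{-1/2}dW_t},
\]
where $a_t$ and $A_t>0$ are the barycenter and covariance matrix of $f_t$. Put $S_t:=e^tA_t$. Then $a_0=0$, $S_0=\Id$, and It\^o's formula gives
\begin{equation}\label{eq:sde}
da_t=e^{-t/2}S_t^{1/2}dW_t,\qquad dS_t=\sum_{i=1}^nS_t^{1/2}H_iS_t^{1/2}\,dW^i_t .
\end{equation}
Here $H_i=H_i(t):=\int\xi_i\,\xi\otimes\xi\,f_t(x)\,dx$ with $\xi:=A_t^{-1/2}(x-a_t)$, so the $H_i$ are the third moments of an isotropic log-concave vector.

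Let $a'_t,S'_t$ be the corresponding processes for $X'$, driven by an independent Brownian motion. For $T>0$, let $w_T$ be the probability measure on $[0,T]$ with density
\[
\frac{e^{-t}}{2\sqrt{(1-e^{-T})(e^{-t}-e^{-T})}} ;
\]
its particular form will matter only in Section 3. For a fixed $U\in O(n)$, a non-zero subspace $E$ and $\lambda>0$, define
\[
\eta_U(E,\lambda,T):=\int_0^T\P\Big(\min_{\theta\in E\cap S^{n-1}}\scalar{(S_t+US_t'U^*)\theta,\theta}<\lambda\Big)\,dw_T(t).
\]
Below, $\eps_0>0$ is a sufficiently small universal constant.

\begin{prop}\label{prop:key}
\hfill
\begin{enumerate}
\item For every $\rho>0$ we have $\int\eta_U(\R^n,\rho^2,1)\,d\mu_{O(n)}(U)\le(C\rho)^n$.
\item Let $0<\eps\le\eps_0$ with $\eps^{100}n\ge1$. For $U$ outside a set of measure $\exp(-\eps^{49}n)$, all subspaces $E$ with $1\le\dim E\le\eps^{100}n$ satisfy
\[
\eta_U\big(E,1-3\eps,\log(1/\eps)\big)\le\exp(-\eps^{84}n).
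\]
\end{enumerate}
\end{prop}

The crucial input is the following theorem \cite[Theorem 1.2]{Letwin}, which extends the sharp thin-shell bound of Chen and Klartag \cite{CK}; see also \cite[Appendix A]{Biz}. With another universal constant it also follows from the recently established KLS inequality \cite{BKL}.

\begin{thm*}[Letwin]
If $\xi$ is an isotropic log-concave random vector in $\R^n$ and $M$ is a symmetric matrix, then $\operatorname{Var}\scalar{M\xi,\xi}\le8\hs M^2$.
\end{thm*}

We use it in the following form.

\begin{lem}\label{lem:H}
For all symmetric matrices $M,N$,
\begin{equation}\label{eq:H}
\sum_i\scalar{M,H_i}^2\le8\hs M^2,\qquad\sum_i\tr(MH_iNH_i)\le8\hs M\hs N .
\end{equation}
\end{lem}
\begin{proof}
We have $\scalar{M,H_i}=\E\,\xi_i\scalar{M\xi,\xi}$, and the $\xi_i$ are centered and orthonormal. The first estimate therefore follows from Bessel's inequality and Letwin's theorem. By duality, $\hs{\sum_iv_iH_i}^2\le8|v|^2$ for $v\in\R^n$. The tensor of third moments is symmetric, so the left-hand side equals $\sum_i|H_iv|^2$. Hence $\sum_iH_i^2\le8\,\Id$, and $\sum_i\hs{H_iM}^2\le8\hs M^2$. The second estimate now follows from $\tr(MH_iNH_i)\le\hs{H_iM}\hs{H_iN}$ and the Cauchy--Schwarz inequality.
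\end{proof}

Recall also that if $(z_t)$ is a continuous local martingale with $z_0=0$ and quadratic variation at most a constant $v$, then
\begin{equation}\label{eq:mart}
\E e^{sz_t}\le e^{s^2v/2},\qquad\P\big(\sup_tz_t\ge s\big)\le e^{-s^2/(2v)}\qquad\forall s>0 .
\end{equation}
The next two lemmas will give the first assertion of Proposition \ref{prop:key}.

\begin{lem}\label{lem:det}
Let $N_t:=S_t(\Id+S_t)^{-1}$. Then $\E(\det N_t)^{-1/2}\le2^{n/2}e^{3nt}$.
\end{lem}
\begin{proof}
Set $\Phi_t:=-\log\det N_t=\log\det(\Id+S_t)-\log\det S_t$. By (\ref{eq:sde}) and It\^o's formula,
\[
d\Phi_t=-\sum_i\scalar{\Id-N_t,H_i}\,dW^i_t+\frac12\sum_i\big(\tr(H_i^2)-\tr(N_tH_iN_tH_i)\big)\,dt .
\]
Since $0\le N_t\le\Id$, (\ref{eq:H}) shows that the drift is at most $4n$, and that the martingale part has quadratic variation at most $8nt$ at time $t$. As $\Phi_0=n\log2$, (\ref{eq:mart}) yields $\E e^{\Phi_t/2}\le2^{n/2}e^{2nt}e^{nt}$.
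\end{proof}

\begin{lem}\label{lem:ell}
Let $0<N,N'\le\Id$ be fixed matrices and let $\rho>0$. Then
\[
\mu_{O(n)}\big\{U\,;\,N+UN'U^*\not\ge\rho^2\Id\big\}\le\frac{(8\rho)^n}{\sqrt{\det N\,\det N'}} .
\]
\end{lem}
\begin{proof}
We may assume that $\rho\le1/2$. Consider the ellipsoids $\mathcal E:=2\rho N^{-1/2}B_2^n$ and $\mathcal E':=2\rho(N')^{-1/2}B_2^n$, and the set
\[
\Omega_U:=\{x\in\mathcal E\cap U\mathcal E'\,;\,|x|\ge1/2\}.
\]
If $\scalar{(N+UN'U^*)\theta,\theta}<\rho^2$ for some $\theta\in S^{n-1}$, then $\theta+\rho B_2^n\subset\Omega_U$, because $N,N'\le\Id$. On the other hand, $\mathcal E'$ is star-shaped, so for $|x|\ge1/2$,
\[
\mu_{O(n)}\{U\,;\,U^*x\in\mathcal E'\}\le\frac{\vol(\mathcal E')}{\vol(|x|B_2^n)}\le\frac{2^n\vol(\mathcal E')}{\vol(B_2^n)} .
\]
By Markov's inequality and Fubini's theorem, the measure in question is at most
\[
\frac{\int\vol(\Omega_U)\,d\mu_{O(n)}(U)}{\rho^n\vol(B_2^n)}\le\frac{2^n\vol(\mathcal E)\vol(\mathcal E')}{\rho^n\vol(B_2^n)^2}=\frac{(8\rho)^n}{\sqrt{\det N\,\det N'}} .\qedhere
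\]
\end{proof}

For the second assertion, fix $0<\eps\le\eps_0$ and put
\[
T:=\log(1/\eps),\qquad L:=\eps^{-12},\qquad m:=\lceil\eps^{-33}\rceil,\qquad\Gamma_t:=LS_t(L\,\Id+S_t)^{-1}.
\]
Note that $0\le\Gamma_t\le S_t$ and $\Gamma_t\le L\,\Id$. The matrix $\Gamma_t$ need not be close to the identity, but an average of independent copies of it is nearly bounded below by the identity outside a small subspace.

\begin{lem}\label{lem:avg}
Let $\bar\Gamma_t$ be the average of $m$ independent copies of $\Gamma_t$, where $t\le T$. With probability at least $1-2m\exp(-\eps^{48}n/4)$, at most $16\eps^3n$ eigenvalues of $\bar\Gamma_t$ are smaller than $1-\eps$.
\end{lem}
\begin{proof}
Write $R:=(L\,\Id+S_t)^{-1}$ and $J:=LRS_t^{1/2}$. These matrices commute with $\Gamma_t=L\,\Id-L^2R$, and $0\le J^2\le\Gamma_t\le L\,\Id$. It\^o's formula reads $dR=-R\,dS\,R+R\,dS\,R\,dS\,R$, and $S_t^{1/2}RS_t^{1/2}=\Gamma_t/L$. Hence
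\[
\Gamma_t=\frac L{L+1}\Id+M_t-D_t,\qquad dM_t=\sum_iJH_iJ\,dW_t^i,\qquad dD_t=\frac1L\sum_iJH_i\Gamma_tH_iJ\,dt,
\]
with $M_0=D_0=0$. The derivative of $D_t$ is positive semi-definite. By (\ref{eq:H}), for every symmetric matrix $B$,
\begin{equation}\label{eq:rates}
\begin{gathered}
\sum_i\hs{JH_iJ}^2\le8\hs{\Gamma_t}^2\le8L^2n,\qquad\sum_i\scalar{B,JH_iJ}^2\le8L^2\hs B^2,\\
\frac d{dt}\tr D_t\le\frac8L\hs{\Gamma_t}^2 .
\end{gathered}
\end{equation}

We first bound $D_t$. Since $\scalar{\Gamma_t,dD_t}\ge0$, It\^o's formula and (\ref{eq:rates}) give
\[
e^{-8t}\hs{\Gamma_t}^2\le n+2\int_0^te^{-8s}\scalar{\Gamma_s,dM_s}.
\]
The last term has quadratic variation at most $4\cdot8L^4n\int_0^\infty e^{-16s}ds=2L^4n$. By (\ref{eq:mart}), outside an event of probability $\exp(-n/(4L^4))$ we have $\hs{\Gamma_s}^2\le2ne^{8s}$ for all $s$, and therefore
\[
\tr D_t\le2ne^{8T}/L=2\eps^4n .
\]
So the average $\bar D_t$ of the $m$ copies satisfies $\tr\bar D_t\le2\eps^4n$ outside an event of probability $m\exp(-\eps^{48}n/4)$.

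Next, let $\bar M_t$ be the average of the $m$ independent martingales. For its diffusion coefficients, the first two bounds in (\ref{eq:rates}) become $8L^2n/m$ and $8L^2\hs B^2/m$. Set $b:=L\sqrt{nT/m}$. The function $B\mapsto(b^2+\hs B^2)^{1/2}$ has gradient of norm at most $1$ and Hessian at most $1/b$, so
\[
\hs{\bar M_t}\le b+\frac{4L^2nT}{mb}+z_t=5b+z_t\qquad\forall t\le T,
\]
where $z$ is a martingale whose quadratic variation on $[0,T]$ is at most $8L^2T/m=8b^2/n$. By (\ref{eq:mart}), and since $T\le1/\eps$, we get $\hs{\bar M_t}\le6b\le6\eps^4\sqrt n$ outside an event of probability $e^{-n/16}$.

Assume that both bounds hold, and let $d$ be the number of eigenvalues of $\bar\Gamma_t$ below $1-\eps$. Taking the trace over the span of the corresponding eigenvectors,
\[
(1-\eps)d\ge(1-1/L)d-\sqrt n\,\hs{\bar M_t}-\tr\bar D_t\ge(1-\eps/2)d-8\eps^4n .
\]
Thus $d\le16\eps^3n$, as asserted.
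\end{proof}

The last lemma is standard, and we include the short argument.

\begin{lem}\label{lem:sub}
If $E_1,E_2$ are subspaces of dimension at most $16\eps^3n$, then $P_{E_1}+P_{UE_2}\le(1+\eps)\Id$ for $U$ outside a set of measure $\exp(-\eps^2n/16)$.
\end{lem}
\begin{proof}
Take $1/4$-nets of the unit spheres of $E_1$ and $E_2$, each of size at most $9^{16\eps^3n}$. Then $\|P_{E_1}UP_{E_2}\|_{\mathrm{op}}\le2\max\scalar{x,Uy}$, the maximum being over the nets. Since $\P(\scalar{\Theta,e_1}\ge s)\le e^{-ns^2/2}$ for $s\geq 0$, this norm exceeds $\eps$ with probability at most $9^{32\eps^3n}e^{-\eps^2n/8}\le e^{-\eps^2n/16}$. Otherwise, the map $\Psi:E_1\oplus UE_2\to\R^n$ given by $\Psi(x,y)=x+y$ satisfies $\|\Psi\|_{\mathrm{op}}^2\le1+\eps$, and $\Psi\Psi^*=P_{E_1}+P_{UE_2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\hfill
\begin{enumerate}
\item Fix $t\le1$. We have $S_t\ge N_t$, and likewise $S'_t\ge N'_t$. Condition on the two processes and apply Lemma \ref{lem:ell}, then use their independence and Lemma \ref{lem:det}. This gives
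\[
\int\P\big(S_t+US_t'U^*\not\ge\rho^2\Id\big)\,d\mu_{O(n)}(U)\le(8\rho)^n(2e^6)^n .
\]
It remains to integrate with respect to $w_1$.

\item Define $\Gamma'_t,\bar\Gamma'_t$ from $S'_t$ in the same way, with all $2m$ copies independent, and set
\[
\pi_U(t):=\P\big(\bar\Gamma_t+U\bar\Gamma_t'U^*\not\ge(1-2\eps)\Id\big).
\]
Let $E_1,E_2$ be spanned by the eigenvectors of $\bar\Gamma_t,\bar\Gamma'_t$, respectively, with eigenvalues below $1-\eps$. These subspaces do not depend on $U$, and
\[
\bar\Gamma_t+U\bar\Gamma_t'U^*\ge(1-\eps)\big(2\,\Id-P_{E_1}-P_{UE_2}\big).
\]
Since $(1-\eps)^2\ge1-2\eps$, Lemmas \ref{lem:avg} and \ref{lem:sub} imply that for each $t\le T$,
\[
\int\pi_U(t)\,d\mu_{O(n)}(U)\le4me^{-\eps^{48}n/4}+e^{-\eps^2n/16}\le\exp(-2\eps^{49}n).
\]
In the last step we used $\eps^{48}n\ge\eps^{-52}$ and $\eps\le\eps_0$. By Markov's inequality, for $U$ outside a set of measure $\exp(-\eps^{49}n)$,
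\begin{equation}\label{eq:goodU}
\int\pi_U(t)\,dw_T(t)\le\exp(-\eps^{49}n).
\end{equation}

Fix such a $U$, and write $K_t:=\Gamma_t+U\Gamma'_tU^*$. For an arbitrary $\theta\in S^{n-1}$, let $q_\theta(t):=\P(\scalar{K_t\theta,\theta}<1-2\eps)$. With probability $q_\theta(t)^m$ this inequality holds for all $m$ independent copies of $K_t$, and then it holds for their average. Hence $q_\theta(t)^m\le\pi_U(t)$. By (\ref{eq:goodU}), Jensen's inequality and $m\le\eps^{-34}$,
\begin{equation}\label{eq:onedir}
\int q_\theta(t)\,dw_T(t)\le\exp(-\eps^{49}n/m)\le\exp(-\eps^{83}n)\qquad\forall\theta\in S^{n-1}.
\end{equation}

Finally, let $1\le\dim E\le\eps^{100}n$. Choose an $\eps/(4L)$-net of $E\cap S^{n-1}$ of size at most $(12\eps^{-13})^{\dim E}\le\exp(\eps^{99}n)$. Recall that $K_t\le S_t+US'_tU^*$ and $0\le K_t\le2L\,\Id$. So if $\scalar{(S_t+US'_tU^*)\theta,\theta}<1-3\eps$ for some $\theta\in E\cap S^{n-1}$, then $\scalar{K_t\theta',\theta'}<1-2\eps$ for some $\theta'$ in the net. Summing (\ref{eq:onedir}) over the net,
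\[
\eta_U(E,1-3\eps,T)\le\exp(\eps^{99}n-\eps^{83}n)\le\exp(-\eps^{84}n).\qedhere
\]
\end{enumerate}
\end{proof}

\section{Remaining Details}

We first convert a bound on $\eta_U$ into an exact inequality in the convex order. The error term produced by It\^o's formula can be absorbed because the dominated vector is bounded.

\begin{lem}\label{lem:comp}
Let $X,X'$ be as in Section 2. Fix $U\in O(n)$, a subspace $E$ of dimension $d\geq1$, $\lambda,T>0$ and $\kappa\in(0,1)$, and set $\beta:=\sqrt{\lambda(1-e^{-T})}$. Let $V\cx G_E$ be a random vector in $E$ with $|V|\le r$. If
\begin{equation}\label{eq:cond}
\sqrt d\;\eta_U(E,\lambda,T)\le\kappa\,c_0\,e^{-r^2},\qquad c_0:=e^{-4}/\sqrt{2\pi},
\end{equation}
then $(1-\kappa)\beta V\cx P_E(X+UX')$.
\end{lem}
\begin{proof}
Let $F:E\to\R$ be convex. Both vectors are centered, so after subtracting an affine function we may assume that $F\ge0=F(0)$. Let $\tilde F$ be the supremum of the affine minorants of $F$ which touch $F$ in the closed ball of radius $\beta r$. Then $0\le\tilde F\le F$, and $\tilde F=F$ on this ball. Let $\zeta$ be a gradient of maximal length $\ell$ among these minorants. Then $\tilde F$ is $\ell$-Lipschitz, and $\tilde F(y)\ge(\scalar{\zeta,y}-\ell\beta r)_+$ because $F\ge0$. Therefore
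\begin{equation}\label{eq:lower}
\E\tilde F(\beta G_E)\ge\ell\beta\,\P(r+1\le G_1\le r+2)\ge\ell\beta\,c_0e^{-r^2}.
\end{equation}

Put $v(t):=\lambda(e^{-t}-e^{-T})$ and $u(t,y):=\E\tilde F(y+\sqrt{v(t)}\,G_E)$ for $y\in E$. For $t<T$ the function $u$ is smooth, convex and $\ell$-Lipschitz in $y$, and $\partial_tu=-\frac12\lambda e^{-t}\Delta u$. Gaussian integration by parts gives
\[
\Delta u(t,y)=v(t)^{-1/2}\,\E\scalar{\nabla\tilde F(y+\sqrt{v(t)}\,G_E),G_E}\le\ell\sqrt{d/v(t)} .
\]
Apply It\^o's formula to the bounded martingale $y_t:=P_E(a_t+Ua'_t)$ on $[0,T']$, and let $T'\uparrow T$. By (\ref{eq:sde}),
\[
\E\tilde F(y_T)-\E\tilde F(\beta G_E)=\frac12\int_0^Te^{-t}\,\E\big\langle\nabla^2u(t,y_t),\,P_E(S_t+US'_tU^*-\lambda\,\Id)P_E\big\rangle\,dt .
\]
The scalar product is non-negative outside the event appearing in the definition of $\eta_U$, and it is always at least $-\lambda\Delta u$. Since $\lambda e^{-t}dt/(2\sqrt{v(t)})=\beta\,dw_T(t)$, we conclude from (\ref{eq:cond}) and (\ref{eq:lower}) that
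\[
\E\tilde F(y_T)\ge\E\tilde F(\beta G_E)-\ell\beta\sqrt d\;\eta_U(E,\lambda,T)\ge(1-\kappa)\,\E\tilde F(\beta G_E).
\]

Given the two Brownian motions, sample independent points from $f_T$ and from its counterpart for $X'$. Unconditionally, this pair has the law of $(X,X')$, and its conditional mean is $(a_T,a'_T)$. Jensen's inequality thus gives $y_T\cx P_E(X+UX')$. Consequently,
\[
\E F(P_E(X+UX'))\ge\E\tilde F(y_T)\ge(1-\kappa)\,\E\tilde F(\beta V)=(1-\kappa)\,\E F(\beta V)\ge\E F((1-\kappa)\beta V),
\]
where the last step uses convexity and $F(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $X$ and $X'$ are compactly supported. Indeed, condition both vectors on $jB_2^n$ and make them isotropic again. As $j\to\infty$, the resulting vectors converge in distribution to $X$ and $X'$, with bounded second moments. The set of $U$ which are good for infinitely many $j$ obeys the same measure bound. For such $U$, (\ref{eq:main1}) and (\ref{eq:main2}) pass to the limit on Lipschitz convex functions, and then extend to all convex functions by monotone convergence.

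Since $Y^U_-=Y^{-U}_+$, it is enough to treat $Y^U_+$ and to double the measure of the exceptional set.
\begin{enumerate}
\item We have $\E|G|\ge n^{-1/2}\,\E\sum_i|\scalar{G,e_i}|\ge\sqrt n/2$. Conditioning on the direction of $G$ therefore shows that $V:=\frac12\sqrt n\,\Theta\cx G$. We apply Lemma \ref{lem:comp} with
\[
E=\R^n,\qquad r=\sqrt n/2,\qquad\kappa=1/2,\qquad T=1,\qquad\lambda=(8\eps)^2 .
\]
Condition (\ref{eq:cond}) holds as soon as $\eta_U(\R^n,\lambda,1)\le C_1^{-n}$. By the first assertion of Proposition \ref{prop:key} and Markov's inequality, this is the case outside a set of measure $(C\eps)^n$. The lemma gives $2\sqrt{1-1/e}\;\eps\sqrt n\,\Theta\cx X+UX'$, and $2\sqrt{1-1/e}>\sqrt2$.

\item Set $\eps:=(k/n)^{1/100}$. If $\eps>\eps_0$, the left-hand side of (\ref{eq:main2}) vanishes for $C\ge1/\eps_0$, and there is nothing to prove. Otherwise, let $U$ satisfy the conclusion of the second assertion of Proposition \ref{prop:key}, and let $1\le\dim E\le k=\eps^{100}n$. The vector $V:=G_E1_{\{|G_E|^2\le2k\}}$ satisfies $\E(G_E\,|\,V)=V$ by symmetry, so $V\cx G_E$. We apply Lemma \ref{lem:comp} with
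\[
r^2=2k,\qquad\kappa=\eps,\qquad T=\log(1/\eps),\qquad\lambda=1-3\eps .
\]
Condition (\ref{eq:cond}) holds because $\sqrt k\exp(-\eps^{-16}k)\le\eps c_0e^{-2k}$ for $k\ge1$ and $\eps\le\eps_0$. Since $\beta\ge1-3\eps$, we obtain $(1-4\eps)V\cx P_E(X+UX')$. The exceptional set for both signs has measure at most $2\exp(-\eps^{49}n)\le\exp(-\eps^{50}n)=e^{-\sqrt{kn}}$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
\hfill
\begin{enumerate}
\item Apply (\ref{eq:main1}) to the convex function $\phi^p$, and use $\E\phi(G)^p=\E|G|^p\,\E\phi(\Theta)^p$ together with $\E|G|^p\le(n+p)^{p/2}$. The inclusion is the case $\phi=\scalar{\cdot,\theta}_+$.

\item Let $U\in\bigcap_{\sqrt n\le k\le n}\mathcal A_k$; the complement of this set has measure at most $ne^{-n^{3/4}}$. Given $p\in[1,n]$ and $\theta\in S^{n-1}$, apply (\ref{eq:main2}) with $k=\lceil\sqrt{pn}\rceil$, $E=\R\theta$ and $F=2\scalar{\cdot,\theta}_+^p$. Since $\E|G_1|^{p+2}=(p+1)\gamma_p^p$,
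\[
\E|G_1|^p1_{\{G_1^2\le2k\}}\ge\Big(1-\frac{p+1}{2k}\Big)\gamma_p^p\ge\big(1-\sqrt{p/n}\big)\gamma_p^p .
\]
The assertion follows by taking $p$-th roots and using $k/n\le2\sqrt{p/n}$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
All the measures involved are even, so we consider only $Y^U_+$. Put $\vartheta:=U^*e_1$, which is uniform on $S^{n-1}$ when $U$ is uniform on $O(n)$, and
\[
\chi:=\sqrt2\,\scalar{Y^U_+,e_1}=\scalar{X,e_1}+\scalar{X',\vartheta}.
\]
Testing (\ref{eq:main1}) on the functions $(\scalar{\cdot,e_1}-s)_+$ shows that it forces $\operatorname{ess\,sup}\chi\ge\eps\sqrt{2n}$.
\begin{enumerate}
\item The event $|\vartheta-e_1|\le\eps/4$ has measure at least $(c\eps)^n$. On this event,
\[
\chi\le\sqrt3\,(1+\|\vartheta\|_1)\le2\sqrt3+\sqrt{3n}\,|\vartheta-e_1|<\eps\sqrt n .
\]

\item If $\xi$ is uniform on $[-\sqrt3,\sqrt3]$, then $\log\E e^{s\xi}=\psi(s^2)$, where
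\[
\psi(y):=\log\frac{\sinh\sqrt{3y}}{\sqrt{3y}}=\sum_{j\ge1}\log\Big(1+\frac{3y}{\pi^2j^2}\Big).
\]
This function is concave, and $\psi(y)\le y/2-cy^2$ on $[0,1]$. Hence
\[
\log\E e^{\sqrt p\,\chi}\le\sqrt{3p}+\sum_i\psi(p\vartheta_i^2)\le\sqrt{3p}+n\psi(p/n)\le\sqrt{3p}+\frac p2-\frac{cp^2}n .
\]
Using $\chi_+^p\le(\sqrt p/e)^pe^{\sqrt p\,\chi}$, we get
\[
(2\,\E\chi_+^p)^{1/p}\le2^{1/p}\sqrt{p/e}\,\exp\big(\sqrt{3/p}-cp/n\big).
\]
It remains to note that $\gamma_p\ge e^{-C/p}\sqrt{p/e}$ by Stirling's formula.

\item Let $K:=Q\cap\sqrt nB_2^n$. By its symmetries, the uniform measure on $K$ is centered with covariance $\sigma_n^2\Id$, so $X$ is uniform on $K/\sigma_n$. For $\xi$ uniform on $Q$ we have $\E\big||\xi|^2-n\big|\le C\sqrt n$, and $\P(|\xi|^2\le n)\to1/2$ by the central limit theorem. Thus $\sigma_n\to1$. For every $x\in K$,
\[
2\scalar{x,\sqrt n\,\vartheta}=|x|^2+n-|x-\sqrt n\,\vartheta|^2\le2n-\operatorname{dist}(\sqrt n\,\vartheta,Q)^2 .
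\]
Representing $\vartheta$ as $G/|G|$ and applying the law of large numbers, we see that $\operatorname{dist}(\sqrt n\,\vartheta,Q)^2/n$ converges in probability to $c_1:=\E(|G_1|-\sqrt3)_+^2>0$. So on a set of measure tending to $1$,
\[
\operatorname{ess\,sup}\chi\le\sigma_n^{-1}\big(\sqrt3+h_K(\vartheta)\big)<(1-c_1/4)\sqrt n .\qedhere
\]
\end{enumerate}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Biz} P.~Bizeul, \emph{Optimal $MM^*$ bounds for convex bodies}, arXiv:2607.29458.

\bibitem{BK} P.~Bizeul and B.~Klartag, \emph{Distances between non-symmetric convex bodies: optimal bounds up to polylog}, arXiv:2510.20511.

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec, \emph{Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474.

\bibitem{Br} S.~Brazitikos, \emph{A quantitative reverse Harg\'e inequality and applications in convex geometry}, arXiv:2612.43060.

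\bibitem{BM} S.~Brazitikos and E.~Milman, \emph{Thin-Shell implies small-ball deviation via Gaussian tilts}, arXiv:2608.20816.

\bibitem{CK} Y.~Chen and B.~Klartag, \emph{Digesting the proof of the sharp thin-shell inequality}, arXiv:2607.23307.

\bibitem{Eldan} R.~Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. 23 (2013), 532--569.

\bibitem{EL} R.~Eldan and J.~Lehec, \emph{Bounding the norm of a log-concave vector via thin-shell estimates}, in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014, 107--122.

\bibitem{Guan} Q.~Guan, \emph{A note on Bourgain's slicing problem}, arXiv:2412.09075.

\bibitem{GM} O.~Gu\'edon and E.~Milman, \emph{Interpolating thin-shell and sharp large-deviation estimates for isotropic log-concave measures}, Geom. Funct. Anal. 21 (2011), 1043--1068.

\bibitem{Kashin} B.~S.~Kashin, \emph{Diameters of some finite-dimensional sets and classes of smooth functions}, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 334--351.

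\bibitem{KL} B.~Klartag and J.~Lehec, \emph{Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. 35 (2025), 1147--1168.

\bibitem{KM} B.~Klartag and E.~Milman, \emph{Inner regularization of log-concave measures and small-ball estimates}, arXiv:1108.4856.

\bibitem{Letwin} B.~Letwin, \emph{The KLS constant is $O(\log^{1/4}n)$}, arXiv:2607.24164.

\bibitem{Szarek} S.~J.~Szarek, \emph{On Kashin's almost Euclidean orthogonal decomposition of $\ell_1^n$}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 26 (1978), 691--694.

\end{thebibliography}

\end{document}
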